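\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\begin{document}
\title[Integrals and fractional derivatives of the $\xi$-function]{Zeros of the integrals and fractional derivatives of the Riemann $\xi$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M06, 30D15}

\begin{abstract}
We consider the Weyl derivatives of the Riemann $\xi$-function of arbitrary real order, negative orders corresponding to integration from infinity. We prove unconditionally that, unless the order is a non-negative integer, a positive proportion of the zeros lie off the critical line. We show that the proportion of critical zeros of the $k$-fold integral tends to $0$ as $k\to\infty$. We also count the zeros and bound their distance from the critical line, which settles a case left open by Lagarias and Montague.
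\end{abstract}
\maketitle

\section{Introduction}

Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\Xi(z)=\xi(\frac12+iz)$. The Riemann hypothesis (RH) asserts that $\Xi$ has only real zeros, and it implies the same for every derivative of $\Xi$. Without any hypothesis, more than two thirds of the zeros of $\Xi$ are real \cite{AF}, and Conrey \cite{C} showed that the proportion of real zeros of $\Xi^{(k)}$ tends to $1$ with $k$.

Our concern is with the other orders of differentiation, and especially with integration. For real $\alpha$, the Weyl derivative of order $\alpha$ is
\begin{equation}\label{def}
\Xi_\alpha(z)=\frac{(-1)^m}{\Gamma(m-\alpha)}\int_0^\infty\Xi^{(m)}(z+u)u^{m-\alpha-1}du,
\end{equation}
where $m>\alpha$ is any non-negative integer. This is a real entire function, and $(\Xi_\alpha)_\beta=\Xi_{\alpha+\beta}$. We have $\Xi_0=\Xi$ and $\Xi_\alpha'=-\Xi_{\alpha+1}$. Up to sign, $\Xi_{-k}$ is the $k$-fold primitive of $\Xi$ that vanishes at $+\infty$. Any other $k$-fold primitive is asymptotic to a non-zero polynomial, and so has only finitely many positive zeros.

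Wintner \cite{W} proved that $\int_0^z\Xi$ has just one real zero. Lagarias and Montague \cite{LM} studied all the primitives $\int_0^z\Xi-c$. They showed that the zeros with real part $t\to+\infty$ satisfy $|\Im z|\sim\pi t/(2\log t)$ for every $c$ but one. The remaining constant gives $-\Xi_{-1}$, and in that case they obtained only the corresponding upper bound. They suggested that it could be improved at least to $O(t/\log^2t)$, and they raised the problem of counting the zeros.

Let $N_\alpha(T)$ be the number of zeros of $\Xi_\alpha$ with $|\Im z|\le\Re z\le T$, so that $N_0(T)=N(T)\sim\frac{T}{2\pi}\log T$. Zeros are always counted with multiplicity. Our first result locates them.

\begin{theo}\label{t1}
For every real $\alpha$ we have $N_\alpha(T)=N(T)+O_\alpha(\log T)$. Moreover, the number
\[
\Theta_\alpha=\limsup|\Im z|,
\]
where $z\to\infty$ through the zeros of $\Xi_\alpha$ with $|\Im z|\le\Re z$, is independent of $\alpha$.
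\end{theo}

\begin{rem}
By \cite[Theorem 2.2]{LM}, this sector contains all but finitely many of the zeros of $\Xi_{-1}$ in the right half-plane. So the suggested bound holds with $O(1)$ in place of $O(t/\log^2t)$, and with $o(1)$ on RH. In the other direction, if a single derivative $\Xi^{(k)}$ has only real zeros, then $\Theta_0=0$ and the Lindel\"of hypothesis follows.
\end{rem}

Now let $R_\alpha(T)$ be the number of real zeros of $\Xi_\alpha$ in $(0,T]$, and put
\[
\kappa(\alpha)=\limsup_{T\to\infty}\frac{R_\alpha(T)}{N_\alpha(T)}.
\]
On RH, $\kappa(\alpha)=1$ for $\alpha=0,1,2,\dots$. We know of no previous non-trivial upper bound for $\kappa(\alpha)$, even when $\alpha=-1$. Our main theorem says that the analogue of RH fails, for a positive proportion of the zeros, at every other order.

\begin{theo}\label{t2}
If the real number $\alpha$ is not a non-negative integer, then $\kappa(\alpha)<1$.
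\end{theo}

For repeated integration we obtain a counterpart of Conrey's theorem.

\begin{theo}\label{t3}
We have $\kappa(-k)\to0$ as $k\to\infty$ through the integers.
\end{theo}

\begin{rem}
All three theorems are unconditional. Theorem \ref{t2} applies to orders of either sign arbitrarily close to $0$. It may be compared with Newman's conjecture, proved by Rodgers and Tao \cite{RT}, according to which an arbitrarily short heat flow in one direction gives $\Xi$ a non-real zero. We expect that $\kappa(\alpha)=0$ for every $\alpha<0$, but we have not proved this.
\end{rem}

Section 2 fixes the notation and explains the approach, and Section 3 collects the lemmas. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 4, 5 and 6, respectively.

\section{Initial reductions}

Write $\Xi(z)=\G(z)\zeta(\frac12+iz)$. For $s=\frac12+iz$ with $\Re s\ge0$ and $\Im s\ge1$, Stirling's formula gives
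\begin{equation}\label{st}
\frac{\G'}{\G}(z)=\frac i2\log\frac s{2\pi}+O(|s|^{-1}).
\end{equation}
In any fixed horizontal strip, with $t=\Re z\ge2$, it follows from \eqref{def} that
\begin{equation}\label{triv}
\Xi_\alpha(z)\ll t^{O(1)}e^{-\pi t/4}.
\end{equation}

Let $L=\log T$. Fix a smooth function $w$ which is positive on $(\frac23,3)$, vanishes elsewhere, and has integral $1$. We write $\E$ and $\Pb$ for the mean and the probability with respect to $w(t/T)dt/T$. The mean value estimates below hold equally when this weight is translated by $O(L^2)$. We rescale by setting
\[
Y_{\alpha,t}(z)=\Big(\frac2L\Big)^\alpha\frac{\Xi_\alpha(t+2z/L)}{|\G(t)|},\qquad F_t=Y_{0,t},
\]
and we often omit the index $t$. Thus $Y_\alpha'=-Y_{\alpha+1}$. Since $F$ is real on the real axis, \eqref{st} shows that for bounded complex $z,z'$,
\begin{equation}\label{FF}
F(z)F(z')=e^{i(z-z')}\zeta\big(\tfrac12+it+\tfrac{2iz}L\big)\zeta\big(\tfrac12-it-\tfrac{2iz'}L\big)\big(1+O(L^{-1})\big).
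\end{equation}

By Rolle's theorem $R_\alpha(T)\le R_{\alpha+1}(T)+1$, so Theorem \ref{t1} gives $\kappa(\alpha)\le\kappa(\alpha+1)$. It is therefore enough to prove Theorem \ref{t2} for $\alpha=-1$ and for non-integral $\alpha>3$.

For such $\alpha>3$ put $\omega_\alpha(x)=x^{-\alpha-1}/\Gamma(-\alpha)$. Then
\begin{equation}\label{mu}
Y_\alpha(z)=\sum_{n\ge0}\frac{F^{(n)}(z)}{n!(n-\alpha)\Gamma(-\alpha)}+\int_1^\infty F(z+x)\omega_\alpha(x)dx=\int F(z+x)\,d\mu_\alpha(x).
\end{equation}
The first equality is clear for negative orders and extends by analytic continuation in $\alpha$. The second comes from Cauchy's formula, with a complex measure $\mu_\alpha$ supported on the circle $|x|=2$ and the ray $[1,\infty)$. It satisfies $\int(1+|x|)^2d|\mu_\alpha|<\infty$. On entire functions vanishing at $0$ to order greater than $\alpha$, the measure $\mu_\alpha$ acts as $\omega_\alpha(x)dx$ on $(0,\infty)$.

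A real entire function $Y$ of exponential type with only real zeros satisfies Laguerre's inequality $Y'^2-YY''\ge0$. The kernel $\omega_\alpha$ satisfies the opposite one:
\begin{equation}\label{lc}
\omega_{\alpha+1}(x)^2-\omega_\alpha(x)\omega_{\alpha+2}(x)=-\frac{\alpha+1}{\Gamma(-\alpha)^2}x^{-2\alpha-4}<0.
\end{equation}
We shall construct a weight favouring those $t$ for which $F_t$ is far larger at some distance from $0$ than near $0$. Under this weight the tail in \eqref{mu} dominates, and Laguerre's inequality fails on average. For negative integral orders we argue differently: real zeros of a primitive force cancellation in integrals of $F$, and too many of them contradict the mean values of $F$.

Weighting by a Dirichlet polynomial to find unusual configurations of zeros is an idea of Mueller \cite{Mu} and of Montgomery and Odlyzko \cite{MO}. The use of a higher moment to reach a positive proportion is as in \cite{CGGGH}. The comparison of mollified integrals of $\Xi$ and $|\Xi|$ goes back to Selberg \cite{S}.

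To define the weight, fix real smooth functions $f$ and $g$, supported in $[-1,1]$ and $[1,2]$ respectively, with
\[
f(0)=1,\qquad\int_1^2g(v)\frac{dv}v=0,\qquad\int_1^2g(v)^2\frac{dv}v=1.
\]
Let $0<\theta\le\frac1{200}$ and an integer $j\ge0$ be fixed, with $(2j+1)\theta\le\frac1{100}$. Put $y=T^\theta$ and
\[
M(t)=\sum_n\frac{\mu(n)f(\frac{\log n}{\log y})}{n^{1/2+it}},\qquad P(t)=\sum_{y<p\le y^2}\frac{g(\frac{\log p}{\log y})}{p^{1/2+it}},\qquad W=\frac{|MP^j|^2}{j!}.
\]
In every limit $T\to\infty$, all the other parameters are held fixed.

\section{Auxiliary lemmas}

We begin away from the real axis. For $v_0\ge0$ and $\eta>0$, let $\Omega(v_0,\eta)$ be the set of $z=t-iv$ with $v_0+\eta\le v\le t/\eta$ and $t$ sufficiently large in terms of $\eta$. Write $\ell=\frac12\log t$.

\begin{lemm}\label{l1}
Suppose that for every $\eta>0$ the function $\Xi_\alpha/\G$ has a holomorphic logarithm of size $o(\log t)$ on $\Omega(v_0,\eta)$. Then for every real $\beta$ and every $\eta>0$,
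\[
\Xi_{\alpha+\beta}(z)\sim(-i\ell)^\beta\,\Xi_\alpha(z)\qquad(z\in\Omega(v_0,\eta),\ t\to\infty).
\]
\end{lemm}
\begin{proof}
By Cauchy's estimates, the derivatives of $\log(\Xi_\alpha/\G)$ are also $o(\ell)$. Hence \eqref{st} gives $\Xi_\alpha^{(m)}\sim(i\ell)^m\Xi_\alpha$ on $\Omega(v_0,\eta/2)$ for each $m$. Take $m\ge0$ with $\nu=m-\beta>0$. In the formula
\[
\Xi_{\alpha+\beta}(z)=\frac{(-1)^m}{\Gamma(\nu)}\int_0^\infty\Xi_\alpha^{(m)}(z+u)u^{\nu-1}du
\]
we may, by \eqref{triv}, integrate from $0$ to $i\eta/2$ and then horizontally. On the first segment $\Xi_\alpha(z+ir)=\Xi_\alpha(z)e^{-(1+o(1))r\ell}$, so this segment contributes $(1+o(1))(-i\ell)^m(i/\ell)^\nu\Xi_\alpha(z)$. On the second, \eqref{st} gives $\Re(\G'/\G)\le-c$ for some $c=c(\eta)>0$, and so
\[
\Xi_\alpha^{(m)}(z+i\eta/2+r)\ll|\G(z)|t^{-\eta/4}e^{-cr}(t+r)^{o(1)}.
\]
As $|\Xi_\alpha(z)|=|\G(z)|t^{o(1)}$, this part is negligible.
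\end{proof}

We next quote the twisted second and fourth moments. Let $l\in\{1,2\}$ and $a,b\in\mathbb C^l$. Define $\sigma_a$ by $\prod_m\zeta(s+a_m)=\sum\sigma_a(n)n^{-s}$, and let
\[
\mathcal D_{a,b}(h_1,h_2)=\sum_{h_1n_1=h_2n_2}\frac{\sigma_a(n_1)\sigma_b(n_2)}{h_1n_1}.
\]
This is $\prod_{m,n}\zeta(1+a_m+b_n)$ times an Euler product that converges absolutely near $a=b=0$, which provides its continuation. Given $S,S'\subset\{1,\dots,l\}$ with $|S|=|S'|$, form $a^*$ by replacing the $a_m$, $m\in S$, with the $-b_n$, $n\in S'$. Form $b^*$ by replacing these $b_n$ with these $-a_m$.

\begin{lemm}\label{l2}
Suppose that all $a_m,b_n\ll1/L$ and all $|a_m+b_n|\gg1/L$. If $l=2$, suppose also that $|a_1-a_2|,|b_1-b_2|\gg1/L$. Then for $h_1,h_2\le T^{1/100}$,
\begin{multline*}
\E\Big[h_1^{-1/2-it}h_2^{-1/2+it}\prod_{m\le l}\zeta(\tfrac12+a_m+it)\zeta(\tfrac12+b_m-it)\Big]\\
=\sum_{S,S'}\E\Big[\Big(\frac t{2\pi}\Big)^{-\sum_Sa_m-\sum_{S'}b_n}\Big]\mathcal D_{a^*,b^*}(h_1,h_2)+O(T^{-1/5}).
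\end{multline*}
\end{lemm}
\begin{proof}
For $l=2$ this is Theorem 1.1 of Hughes and Young \cite{HY}, after the common factor of $h_1$ and $h_2$ is removed. For $l=1$ it follows from Lemma 5 of Young \cite{Y} on moving the line of integration there to $\Re s=-\frac14$.
\end{proof}

We shall sum Lemma \ref{l2} against coefficients of size $T^{o(1)}$, so the total error will be $o(1)$. To evaluate the main terms, write $f(u)=\int\tilde f(v)e^{-(\lambda_0+iv)u}dv$. Here $\lambda_0\ge1$ is a constant with $\lambda_0/\log y>2\max(|\Re a_m|,|\Re b_m|)$, and $\tilde f$ decays rapidly. For real $u_m$, let $\prod_{m\le l}M(t+u_m)=\sum e(h)h^{-1/2-it}$, and put
\[
c_m=\frac{\lambda_0+iv_m}{\log y}+iu_m,\qquad d_m=\frac{\lambda_0+iv_m'}{\log y}-iu_m.
\]
A comparison of Euler products, first with $\Re a_m,\Re b_m>0$ and then by continuation, gives
\begin{multline}\label{ratio}
\sum_{h_1,h_2}e(h_1)\overline{e(h_2)}\mathcal D_{a,b}(h_1,h_2)\\
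=\int_{\mathbb R^{2l}}\mathcal A\prod_{m,n\le l}\frac{\zeta(1+a_m+b_n)\zeta(1+c_m+d_n)}{\zeta(1+a_m+d_n)\zeta(1+c_m+b_n)}\prod_{m\le l}\tilde f(v_m)\tilde f(v_m')\,dv_mdv_m'.
\end{multline}
The Euler product $\mathcal A=\mathcal A(a,b,c,d)$ is holomorphic and bounded when all its variables have real part greater than $-\frac1{10}$. At the origin each of its factors equals $1$. For $\Re s>0$ we have
\begin{equation}\label{zb}
\zeta(1+s)\ll1+1/\Re s,\qquad1/\zeta(1+s)\ll|s|.
\end{equation}
So if $u_m\ll1/L$, dominated convergence allows us to replace $\mathcal A$ by $1$ and each $\zeta(1+s)$ by $1/s$ in \eqref{ratio}, at the cost of an error $o(1)$.

\begin{lemm}\label{l3}
Let $A$ be fixed. Uniformly for $\Re z\ge-L$ and $|\Im z|\le A$,
\[
\big(\E|F(z)M|^4\big)^{1/4}\ll_{\theta,A}(1+|z|)^2,\qquad\big(\E|F(z)|^3W^{3/2}\big)^{1/3}\ll_{\theta,j,A}(1+|z|)^2.
\]
\end{lemm}
\begin{proof}
Let $x=\Re z$. By \eqref{st}, $F(z)\ll e^{-x/L}|\zeta(\frac12+it+2iz/L)|$, so we may assume that $x\le L^3$. After translating $t$ by $2x/L$, we have to bound the mollified moment with $l=2$, $u_1=u_2=-2x/L$ and $|a_m|,|b_m|\le2A/L$. By the maximum principle, we may instead place the four shifts on the circles of radii $(2A+n)/L$, $1\le n\le4$, about $0$. There Lemma \ref{l2} applies, and \eqref{ratio} and \eqref{zb} show that each main term is $O((1+|x|)^8)$. The second bound follows from H\"older's inequality, since $\E|P|^{12j}\ll_j1$ by the mean value theorem for Dirichlet polynomials.
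\end{proof}

Put $\varepsilon=2\theta$ and $G(z)=\int_1^2g(v)e^{-izv}dv/v$. For $0\le r\le j$ and $0\le u\le1$, let
\[
B_{r,u}(z)=(izf(u)-f'(u))G(z)^r,\qquad E(z)=e^{iz}B_{r,u}(\varepsilon z),\qquad E^*(z)=\overline{E(\bar z)},
\]
and
\[
K_{r,u}(z,z')=\frac{E(z)E^*(z')-E^*(z)E(z')}{2i(z-z')}.
\]
Since $|G(z)|\le e^{2|\Im z|}$ and $2\varepsilon j\le1$, we have, uniformly in $r$, $u$ and $\theta$,
\begin{equation}\label{Kb}
K_{r,u}(z,z')\ll(1+|z|)(1+|z'|)e^{2|\Im z|+2|\Im z'|}.
\end{equation}

\begin{lemm}\label{l4}
Locally uniformly for $z,z'\in\mathbb C$,
\[
\lim_{T\to\infty}\E\big[F(z)F(z')W\big]=C_j(z,z'):=\frac1\theta\sum_{r=0}^j\binom jr\frac1{r!}\int_0^1K_{r,u}(z,z')du.
\]
In particular, with $\gamma_1=\theta^{-1}\int_0^1f'^2>0$ and $\gamma_2=4\theta\int_0^1f^2>0$,
\begin{equation}\label{C0}
C_0(x,x')=(\gamma_1+\gamma_2xx')\frac{\sin(x-x')}{x-x'}+\cos(x-x').
\end{equation}
\end{lemm}
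\begin{proof}
By the maximum principle we may assume that $|z-z'|\ge1$. The error in \eqref{FF} is negligible by Lemma \ref{l3}. We apply Lemma \ref{l2} with $l=1$, $a=2iz/L$ and $b=-2iz'/L$. Writing $h_m'=h_m/(h_1,h_2)$, we have
\[
\mathcal D_{a,b}(h_1,h_2)=\zeta(1+a+b)\frac{(h_2')^{-a}(h_1')^{-b}}{[h_1,h_2]}.
\]
As $M$ and $P$ involve disjoint sets of primes, the sum over $h_1,h_2$ splits into two factors.

Let $X=i\varepsilon z$, $X'=-i\varepsilon z'$, $\lambda=\lambda_0+iv$ and $\lambda'=\lambda_0+iv'$. By \eqref{ratio}, the factor coming from $M$, together with $\zeta(1+a+b)$, tends to
\[
\iint\frac{(X+\lambda')(X'+\lambda)}{(X+X')(\lambda+\lambda')}\tilde f(v)\tilde f(v')dvdv'=\frac1{X+X'}\int_0^1(Xf-f')(X'f-f')du.
\]
Here we used $1/(\lambda+\lambda')=\int_0^\infty e^{-(\lambda+\lambda')u}du$; compare \cite[Lemma 6]{Y}.

In the factor coming from $P^j$, the terms in which $h_1$ or $h_2$ is not squarefree contribute $O(1/y)$. There are $\binom jr^2(j-r)!$ ways to match $j-r$ of the primes on one side with primes on the other. By the prime number theorem, each matched pair contributes $\int g^2dv/v=1$ in the limit. Each unmatched prime contributes $G(\varepsilon z)$ or $G(-\varepsilon z')$, according to its side. After division by $j!$, this factor tends to
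\[
\sum_{r=0}^j\binom jr\frac1{r!}G(\varepsilon z)^rG(-\varepsilon z')^r.
\]
On multiplying by $e^{i(z-z')}$, we obtain the part of $C_j$ that involves $E(z)E^*(z')$. The other term of Lemma \ref{l2} has $z$ and $z'$ interchanged in the two factors and an extra factor $e^{-2i(z-z')}+o(1)$, so it gives the rest of $C_j$. Finally, \eqref{C0} follows from $\int_0^1ff'=-\frac12$.
\end{proof}

The next lemma says that distant values of the mollified function are almost uncorrelated. Write $U_t(z,z')=F_t(z)F_t(z')|M(t)|^2$.

\begin{lemm}\label{l5}
Locally uniformly for $z_1,\dots,z_4\in\mathbb C$,
\[
\lim_{x\to\infty}\lim_{T\to\infty}\E\big[U_t(z_1,z_2)U_{t+2x/L}(z_3,z_4)\big]=C_0(z_1,z_2)C_0(z_3,z_4).
\]
\end{lemm}
\begin{proof}
We may assume that $|z_1-z_2|,|z_3-z_4|\ge1$. We use \eqref{FF}, Lemma \ref{l2} and \eqref{ratio} with $u_1=0$, $u_2=2x/L$ and
\[
a=\frac{2i}L(z_1,x+z_3),\qquad b=-\frac{2i}L(z_2,x+z_4).
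\]
Note that $\lambda_0$ may be chosen independently of $x$. As $T\to\infty$, the product of zeta-functions in each of the six terms is replaced by
\[
\prod_{m,n\le2}\frac{(a_m^*+d_n)(c_m+b_n^*)}{(a_m^*+b_n^*)(c_m+d_n)}.
\]
Let $|v|$ denote the largest of the $|v_m|,|v_m'|$. For $m\ne n$ we have $L|c_m+d_n|\gg x/(1+|v|)$, since $L\Re(c_m+d_n)\gg1$.

In the four terms with $S=S'$, each factor with $m\ne n$ tends to $1$ as $x\to\infty$, and is bounded by a fixed polynomial in $|v|$. The factors with $m=n$ are those of the case $l=1$. So the sum of these four terms tends to $C_0(z_1,z_2)C_0(z_3,z_4)$. In each of the other two terms, $x$ occurs in four of the linear factors in the numerator and in six of those in the denominator, and the power of $t/2\pi$ is bounded. These terms are therefore $O(x^{-2})$.
\end{proof}

We also need a bound for the number of zeros in short intervals. Put $n_t(h)=N(t+2h/L)-N(t)$.

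\begin{lemm}\label{l6}
For fixed $h\ge2$ and any positive integer $n$,
\[
\limsup_{T\to\infty}\frac1T\int_{T/2}^{4T}\Big|n_t(h)-\frac h\pi\Big|^{2n}dt\ll_n(\log h)^n.
\]
\end{lemm}
\begin{proof}
Let $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$. The lemma follows from the Riemann--von Mangoldt formula and Fujii's unconditional estimate
\[
\int_T^{2T}|S(t+\eta)-S(t)|^{2n}dt\ll_nT\log^n(2+\eta L)\qquad(0<\eta<1);
\]
see \cite{F} and \cite[Theorem 4]{Ts}.
\end{proof}

Our last lemma is a local form of Laguerre's inequality.

\begin{lemm}\label{l7}
Given $c,C>0$, there is an integer $n_0$ with the following property. If $Y$ is a real entire function with
\[
Y'(0)^2-Y(0)Y''(0)\le-c\quad\text{and}\quad\max_{|z|\le n}|Y(z)|\le Ce^{3n}\quad(n=1,\dots,n_0),
\]
then $Y$ has a non-real zero in $|z|<n_0$.
\end{lemm}
\begin{proof}
Otherwise, take a counterexample for each $n_0$. By Montel's theorem, a subsequence converges to a real entire function $Y$ of exponential type with $Y'(0)^2-Y(0)Y''(0)\le-c$. By Hurwitz's theorem, its zeros $x_n$ are all real. Hadamard's factorization then gives $-(Y'/Y)'(x)=\sum(x-x_n)^{-2}$. So $Y'^2-YY''\ge0$ on the real line, which is a contradiction.
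\end{proof}

\section{Proof of Theorem 1}

The hypothesis of Lemma \ref{l1} holds with $\alpha=0$ and $v_0=\frac12$, because $\log\zeta(s)$ is bounded for $\Re s\ge1+\eta$. Hence, for every $\alpha$,
\begin{equation}\label{far}
\Xi_\alpha(z)\sim(-i\ell)^\alpha\,\Xi(z)\qquad(z\in\Omega(\tfrac12,\eta)).
\end{equation}
The zeros are symmetric about the real axis, so $\Theta_\alpha\le\frac12$.

We apply the argument principle to the rectangle $T_0\le\Re z\le T$, $|\Im z|\le1$, where $T_0$ is large and fixed. By \eqref{far}, the changes of $\arg\Xi_\alpha$ and $\arg\Xi$ along the horizontal sides differ by $O(1)$. By \eqref{triv} and \eqref{far}, $\Xi_\alpha(z)/\Xi_\alpha(T-i)\ll T^{O(1)}$ for $|z-T|\le4$. So Jensen's formula, used as in \cite[\S9.4]{Ti}, shows that the change along the right side is $O(\log T)$. The same is true for $\Xi$, and hence $N_\alpha(T)=N(T)+O(\log T)$.

We now check the hypothesis of Lemma \ref{l1} for arbitrary $\alpha$ and $v_0=\Theta_\alpha$, by Littlewood's argument \cite[\S14.2]{Ti}. For $v\ge1$, \eqref{far} provides a branch with $\log(\Xi_\alpha/\G)\ll\log\log t$. For large $t$, this branch continues to $v>v_0+\eta/4$. On the disc with centre $t-3i$ and radius $3-v_0-\eta/3$, its real part is at most $O(\log t)$, by \eqref{triv}. The Borel--Carath\'eodory theorem gives $\log(\Xi_\alpha/\G)\ll\log t$ on the concentric disc of radius $3-v_0-\eta/2$. The three circles theorem, with inner radius $1$, improves this to $o(\log t)$ on the disc of radius $3-v_0-\eta$, as required.

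Lemma \ref{l1} now shows that $\Theta_{\alpha+\beta}\le\Theta_\alpha$ for all $\alpha$ and $\beta$. So these numbers are all equal, and the theorem follows. If they vanish, the case $\alpha=0$ of the last paragraph gives $\log\zeta(\sigma+it)=o(\log t)$ for every $\sigma>\frac12$. This implies the Lindel\"of hypothesis, as stated in Remark 1.

\section{Proof of Theorem 2}

We first treat $\alpha=-1$. Take $j=0$ and $\theta=\frac1{200}$. Let $H$ be a large constant, let $h=H^{1/4}$, and put
\[
I=\int_0^HF(x)dx,\qquad J=\int_{-h}^0|F(x)|dx+\int_H^{H+h}|F(x)|dx.
\]
If $Y_{-1}$ has a zero in $[-h,0]$ and another in $[H,H+h]$, then the integral of $F$ between them vanishes, and so $|I|\le J$.

In what follows the implied constants are independent of $H$, and $T$ is large in terms of $H$. Each term of \eqref{C0} is a positive semi-definite kernel. Hence
\[
\E\big[I^2|M|^2\big]\ge\frac{\gamma_2}2\int_{-1}^1\Big|\int_0^Hxe^{i\tau x}dx\Big|^2d\tau+o(1)\gg H^3.
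\]
On the other hand, $C_0(x,x)\ll1+x^2$ gives $\E[J^2|M|^2]\ll h^2H^2=H^{5/2}$, and Lemma \ref{l3} gives $\E[I^4|M|^4]\ll H^{12}$. By the Cauchy--Schwarz inequality,
\[
H^3\ll\E\big[(I^2-J^2)|M|^2\big]\ll H^6\,\Pb(|I|>J)^{1/2}.
\]
It follows that $\Xi_{-1}$ has no zero in $[t,t+2h/L]$ for a set of $t\in[T/2,4T-1]$ of measure $\gg H^{-6}T$.

By Lemma \ref{l6} with $n=13$, the set where $n_t(h)<2$ has measure $\ll H^{-13/2}(\log H)^{13}T$. Fix $H$ sufficiently large. We then find $\gg_HTL$ disjoint intervals in $(0,4T]$, each containing no zero of $\Xi_{-1}$ but the ordinates of at least two zeros of $\zeta$.

Rolle's theorem selects at least $R_{-1}(4T)-1$ real zeros of $\Xi$ in $(0,4T]$: one between each pair of consecutive distinct zeros of $\Xi_{-1}$, and $m-1$ at each zero of multiplicity $m$. Each of our intervals contains at most one selected zero. Therefore $N(4T)-R_{-1}(4T)\gg_HTL$, and $\kappa(-1)<1$.

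\medskip
Now let $\alpha>3$ be non-integral. Take $\theta=j^{-2}$, where $j$ is a large integer. Until $j$ is fixed, the implied constants depend only on $\alpha$, $f$ and $g$. Put
\[
\Lambda=Y_\alpha'(0)^2-Y_\alpha(0)Y_\alpha''(0)=Y_{\alpha+1}(0)^2-Y_\alpha(0)Y_{\alpha+2}(0).
\]
By \eqref{mu}, Lemmas \ref{l3} and \ref{l4}, and dominated convergence,
\begin{equation}\label{lim}
\lim_{T\to\infty}\E[\Lambda W]=\frac1\theta\sum_{r=0}^j\binom jr\frac{Q_r}{r!},
\end{equation}
where
\[
Q_r=\int_0^1\iint K_{r,u}\;d\big(\mu_{\alpha+1}\otimes\mu_{\alpha+1}-\mu_\alpha\otimes\mu_{\alpha+2}\big)\,du.
\]
We claim that \eqref{lim} is negative when $j$ is large.

Fix an integer $r_0>\alpha+4$. By \eqref{Kb} we have $Q_r\ll1$, so the terms $r\le r_0$ contribute $O(j^{r_0})$ to the sum in \eqref{lim}.

Suppose that $r_0<r\le j$. Since $G(0)=0$, the function $K_{r,u}(z,z')$ is divisible by $(zz')^r$. We may therefore replace each $\mu_{\alpha+n}$ by $\omega_{\alpha+n}(x)dx$ on $(0,\infty)$. For $n=0,1,2$, let $\varphi_n=\omega_{\alpha+n}B_{r,u}$ on $(0,\infty)$ and $\varphi_n=0$ elsewhere. These functions are continuously differentiable and decay rapidly. For $n+n'=2$, a change of scale gives
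\begin{align*}
\iint K_{r,u}\,d\mu_{\alpha+n}d\mu_{\alpha+n'}&=\varepsilon^{2\alpha+3}\,\Re\ \mathrm{p.v.}\!\iint\varphi_n(x)\overline{\varphi_{n'}(x')}\frac{e^{i(x-x')/\varepsilon}}{i(x-x')}dxdx'\\
&=\frac{\varepsilon^{2\alpha+3}}2\,\Re\int\operatorname{sgn}(\tau+\varepsilon^{-1})\hat\varphi_n(\tau)\overline{\hat\varphi_{n'}(\tau)}d\tau\\
&=\varepsilon^{2\alpha+3}\Big(\pi\int\varphi_n\overline{\varphi_{n'}}\,dx+O\big(\varepsilon^2\|\varphi_n'\|_2\|\varphi_{n'}'\|_2\big)\Big).
\end{align*}
Here $\hat\varphi(\tau)=\int\varphi(x)e^{-i\tau x}dx$. The last step uses Plancherel's theorem and the inequality $1\le\varepsilon^2\tau^2$ for $\tau<-\varepsilon^{-1}$.

Let $G_0=\max_{x>0}|G(x)|>0$. Writing $\varphi_n=G^{r-r_0}\cdot\omega_{\alpha+n}B_{r_0,u}$, we see that $\|\varphi_n'\|_2\ll rG_0^r$. Also $\int_0^1|ixf-f'|^2du\ge\int_0^1f'^2du\ge1$, and $|G|\ge G_0(1-1/r)$ on an interval of length $\gg1/r$ around a point where the maximum is attained. Hence
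\[
\int_0^1\int_0^\infty|B_{r,u}(x)|^2x^{-2\alpha-4}dx\,du\gg G_0^{2r}/r.
\]
Since $\varepsilon^2r^3\le4/j$, it follows from \eqref{lc} that for large $j$,
\[
-Q_r\gg j^{-4\alpha-6}G_0^{2r}/r\qquad(r_0<r\le j).
\]
So all these terms of \eqref{lim} are negative. Fix an integer $r_1>r_0+4\alpha+6$. The single term $r=r_1$ has size $\gg j^{r_1-4\alpha-6}$, which outweighs $O(j^{r_0})$. This proves the claim.

We now fix such a $j$ and denote the limit \eqref{lim} by $-2c$. By \eqref{mu} and Lemma \ref{l3}, $\E|\Lambda W|^{3/2}\ll1$. So H\"older's inequality gives a constant $c'>0$ such that
\[
\Pb(\Lambda W\le-c)\ge c'
\]
for all large $T$. Next, \eqref{mu}, Lemmas \ref{l3} and \ref{l4}, and \eqref{Kb} show that $\E[|Y_\alpha(z)|^2W]$ converges locally uniformly to a function which is $\ll(1+|z|)^2e^{4|\Im z|}$. By the sub-mean value inequality,
\[
\limsup_{T\to\infty}\E\Big[W\max_{|z|\le n}|Y_\alpha(z)|^2\Big]\ll e^{5n}.
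\]
Hence, for any fixed $n_0$ and large $T$, the probability that $\sqrt W\max_{|z|\le n}|Y_\alpha(z)|>Ce^{3n}$ for some $n\le n_0$ is $O(C^{-2})$, with a constant independent of $n_0$. Choose $C$ to make this less than $c'/2$, and then take $n_0$ from Lemma \ref{l7}.

With probability at least $c'/2$, Lemma \ref{l7} applies to $\sqrt{W(t)}\,Y_{\alpha,t}$. So for a set of $t\in[2T/3,3T]$ of measure $\gg T$, the function $\Xi_\alpha$ has a non-real zero within $2n_0/L$ of $t$. Each zero accounts for a set of measure at most $4n_0/L$. Thus $N_\alpha(4T)-R_\alpha(4T)\gg TL$, and $\kappa(\alpha)<1$. By the reduction in Section 2, Theorem \ref{t2} is proved.

\section{Proof of Theorem 3}

We again take $j=0$ and $\theta=\frac1{200}$. Let $0<\eta<1$. We shall show that if $k$ is large in terms of $\eta$, then
\begin{equation}\label{goal}
R_{-k}(2T)-R_{-k}(T)<\eta TL
\end{equation}
for all large $T$. Summing over dyadic intervals then gives $\kappa(-k)\le2\pi\eta$. Suppose that \eqref{goal} fails along a sequence $T\to\infty$. In this section the implied constants depend only on $\eta$, and $A=1/\eta$.

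We first find many pairs of clusters of zeros. Let $m(t)$ be the number of zeros of $\Xi_{-k}$ in $(t,t+2Ak/L]$. Then $\int_{T-1}^{2T}m(t)dt\ge2kT$. By Rolle's theorem $m(t)\le k+n_t(Ak)$, so Lemma \ref{l6} gives $\int_{T-1}^{2T}m(t)^2dt\ll k^2T$. By the Cauchy--Schwarz inequality, the set
\[
\mathcal S=\{t\in[T-1,2T]:m(t)\ge k\}
\]
has measure at least $4T/q$, for some integer $q=q(\eta)$. Its translates by $80nAk/L$, $0\le n<q$, lie in an interval of length $2T$, so two of them meet in a set of measure at least $T/q^2$. Consequently there is a $D$ with $20A\le D\le20qA$ such that
\[
\mathcal B_0=\{t:t-2Dk/L\in\mathcal S,\ t+2Dk/L\in\mathcal S\}
\]
has $\Pb(\mathcal B_0)\ge c$, where $c=c(\eta)>0$. Let $\mathcal B$ be the set of $t$ for which $Y_{-k,t}$ has at least $k$ real zeros within $Ak$ of each of the points $\pm Dk$. Then
\begin{equation}\label{incl}
\mathcal B_0+2x/L\subset\mathcal B\qquad(0\le x\le Ak).
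\end{equation}

We next show that for $t\in\mathcal B$, the low frequencies of $F$ almost vanish. Put $F_{\max}=\max_{|x|\le2Dk}|F(x)|$, the maximum being over real $x$. For $1\le n\le k$, Rolle's theorem gives $n$ zeros of $Y_{-n}$ within $Ak$ of each of $\pm Dk$. Since $Y_{-n}^{(n)}=\pm F$, the remainder formula for interpolation yields
\[
|Y_{-n}(\pm Dk)|\le(Ak)^nF_{\max}/n!.
\]
Let $p$ be a polynomial of degree less than $k$. Repeated integration by parts and Cauchy's estimates give
\begin{equation}\label{parts}
\Big|\int_{-Dk}^{Dk}Fp\,dx\Big|=\Big|\sum_{n=0}^{k-1}\big[Y_{-n-1}p^{(n)}\big]_{-Dk}^{Dk}\Big|\le4AkF_{\max}\max_{|z\pm Dk|\le2Ak}|p(z)|.
\end{equation}

Let $\delta=1/(400qA)$, so that $\delta D\le\frac1{20}$. Fix a non-zero real Schwartz function $\varphi$ with $\hat\varphi$ supported in $[-\delta,\delta]$. It is entire, and $\varphi(z)\ll e^{\delta|z|}$. Let $\varphi_k$ be the sum of the terms of degree less than $k/2$ in its Taylor series. Cauchy's estimates on $|z|=4Dk$ show that
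\[
\varphi(z)-\varphi_k(z)\ll e^{k/5}2^{-k/2}\ll e^{-k/8}\qquad(|z|\le2Dk).
\]
We choose
\[
p(z)=\Big(1-\frac{z^2}{D^2k^2}\Big)^{\lfloor k/4\rfloor}\varphi_k(z).
\]
On the two discs in \eqref{parts} we have $|1-z^2/D^2k^2|\le\frac14$, and so $p(z)\ll4^{-k/4}e^{k/10}\ll e^{-k/8}$. On $[-Dk,Dk]$ we have $\varphi(x)-p(x)\ll x^2|\varphi(x)|/k+e^{-k/8}$. Hence, for $t\in\mathcal B$ and $1\le X\le k$,
\[
\int_{-X}^XF\varphi\,dx\ll ke^{-k/8}F_{\max}+\Big(\frac1k+\frac1{X^2}\Big)\int_{-Dk}^{Dk}x^2|F\varphi|\,dx.
\]
Define, for all $t$,
\[
V(t)=|M(t)|^2\Big(\int_{-X}^XF_t(x)\varphi(x)dx\Big)^2.
\]
Lemma \ref{l3} and the sub-mean value inequality give $\E|F_{\max}M|^4\ll k^9$. Applying Lemma \ref{l3} to the integral as well, we obtain
\begin{equation}\label{small}
\E[V1_{\mathcal B}]\ll k^{-2}+X^{-4}.
\end{equation}

It remains to show that $V$ cannot be so small on a set of this kind. By Lemma \ref{l4}, $\E V$ tends to a limit $V_X$ as $T\to\infty$. The Fourier transforms of $\varphi$ and $x\varphi$ are supported inside $(-1,1)$, so \eqref{C0} gives
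\[
\lim_{X\to\infty}V_X=\iint C_0(x,x')\varphi(x)\varphi(x')dxdx'=\pi\int(\gamma_1+\gamma_2x^2)\varphi(x)^2dx>0.
\]
Let $\overline V(t)=H^{-1}\int_0^HV(t+2x/L)dx$. The means $\E[V(t+2x/L)V(t+2x'/L)]$ are uniformly bounded by Lemma \ref{l3}. By Lemma \ref{l5}, their limits tend to $V_X^2$ as $|x-x'|\to\infty$. So for each fixed $X$,
\[
\Delta(X,H):=\limsup_{T\to\infty}\big(\E|\overline V-V_X|^2\big)^{1/2}\to0\qquad(H\to\infty).
\]
Neither $V_X$ nor $\Delta(X,H)$ depends on $k$. For $H\le k$, we deduce from \eqref{incl} and from \eqref{small}, applied with translated weights, that
\[
cV_X-\Delta(X,H)+o(1)\le\E[\overline V1_{\mathcal B_0}]\ll k^{-2}+X^{-4}.
\]
This is impossible if we choose first $X$, then $H$, and then $k$ sufficiently large in terms of $\eta$. Thus \eqref{goal} holds for all large $k$, and Theorem \ref{t3} follows.

\begin{thebibliography}{99}
\bibitem{AF} L. Alp\"oge and R. Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.
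\bibitem{C} J. B. Conrey, \emph{Zeros of derivatives of Riemann's $\xi$-function on the critical line}, J. Number Theory \textbf{16} (1983), 49--74.
\bibitem{CGGGH} J. B. Conrey, A. Ghosh, D. Goldston, S. M. Gonek and D. R. Heath-Brown, \emph{On the distribution of gaps between zeros of the zeta-function}, Quart. J. Math. Oxford \textbf{36} (1985), 43--51.
\bibitem{F} A. Fujii, \emph{On the zeros of Dirichlet $L$-functions. I}, Trans. Amer. Math. Soc. \textbf{196} (1974), 225--235.
\bibitem{HY} C. P. Hughes and M. P. Young, \emph{The twisted fourth moment of the Riemann zeta function}, J. Reine Angew. Math. \textbf{641} (2010), 203--236; arXiv:0709.2345.
\bibitem{LM} J. C. Lagarias and D. Montague, \emph{The integral of the Riemann $\xi$-function}, Comment. Math. Univ. St. Pauli \textbf{60} (2011), 143--169; arXiv:1106.4348.
\bibitem{MO} H. L. Montgomery and A. M. Odlyzko, \emph{Gaps between zeros of the zeta function}, Colloq. Math. Soc. J\'anos Bolyai \textbf{34} (1984), 1079--1106.
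\bibitem{Mu} J. Mueller, \emph{On the difference between consecutive zeros of the Riemann zeta function}, J. Number Theory \textbf{14} (1982), 327--331.
\bibitem{RT} B. Rodgers and T. Tao, \emph{The de Bruijn--Newman constant is non-negative}, Forum Math. Pi \textbf{8} (2020), e6.
\bibitem{S} A. Selberg, \emph{On the zeros of Riemann's zeta-function}, Skr. Norske Vid.-Akad. Oslo I (1942), no. 10.
\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.
\bibitem{Ts} K.-M. Tsang, \emph{Some $\Omega$-theorems for the Riemann zeta-function}, Acta Arith. \textbf{46} (1986), 369--395.
\bibitem{W} A. Wintner, \emph{On an oscillatory property of the Riemann $\Xi$-function}, Math. Notae \textbf{7} (1947), 177--178.
\bibitem{Y} M. P. Young, \emph{A short proof of Levinson's theorem}, Arch. Math. \textbf{95} (2010), 539--548; arXiv:1002.4403.
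\end{thebibliography}
\end{document}
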